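\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\F}{\mathbb F}
\newcommand*{\K}{\mathrm K}
\newcommand*{\SK}{\mathrm{SK}}
\newcommand*{\NK}{\mathrm{NK}}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\El}{\mathrm E}
\newcommand*{\Un}{\mathrm U}
\newcommand*{\Mat}{\mathrm M}
\newcommand*{\Mx}{\mathfrak M}
\newcommand*{\rr}{\mathfrak r}
\newcommand*{\Oo}{\mathcal O}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\tr}{\mathrm t}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Shift equivalence and equivariant flow equivalence}
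\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that shift equivalence implies equivariant flow equivalence for all mixing shifts of finite type with a free action of a finite group~$G$ if and only if $\SK_1(\Z G)=0$. The main step is to prove that every element of $\SK_1(\Z G)$ is the class of a unipotent matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A square matrix~$A$ over the semiring $\Z_+G$ defines a shift of finite type~$X_A$ with a free action of~$G$, and every such action arises in this way. Equivariant conjugacy of these systems has two classical weakenings. \emph{Shift equivalence} forgets the low powers of the shift, and \emph{flow equivalence} forgets the speed at which orbits are traversed.

For the trivial group, the first relation implies the second. This follows from Franks' classification~\cite{Franks} in the irreducible case, and it was proved in general by Boyle~\cite{Boyle}. One would like to know for which finite groups the implication persists.

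Boyle and Sullivan~\cite{BSu} classified mixing systems up to equivariant flow equivalence by the elementary equivalence class of $I-A$ over $\Z G$, and they observed that this class is sensitive to the finite group
\[
 \SK_1(\Z G)=\ker\bigl(\K_1(\Z G)\to\K_1(\Q G)\bigr).
\]
Boyle and Schmieding~\cite{BS1,BS2} showed that the infinitely generated group $\NK_1(\Z G)$, when non-zero, produces shift equivalent systems that are not conjugate. Their invariant is carried by the polynomial matrix $I-tA$, whereas flow equivalence only sees its value at $t=1$. There are also positive results on flow equivalence of \emph{inert} actions, that is, actions that are trivial on the dimension group. Boyle, Carlsen and Eilers~\cite{BCE} treated free inert involutions of full shifts, and Epperlein~\cite{Epperlein} extended their result and proved that free inert actions on a given shift are eventually conjugate.

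In this article, we settle the question for mixing systems and all finite groups. Shift equivalence implies equivariant flow equivalence if and only if $\SK_1(\Z G)=0$ (Corollary~\ref{cor:iff}). More precisely, the flow equivalence classes that meet a given shift equivalence class form exactly one orbit under $\SK_1(\Z G)$ (Theorem~\ref{thm:orbit}). For inert actions this orbit is free. In particular, on a suitable full shift the free inert actions of~$G$ fall into exactly $\lvert\SK_1(\Z G)\rvert$ flow equivalence classes (Theorem~\ref{thm:full}).

These statements rest on an algebraic result: evaluation at $t=1$ maps $\NK_1(\Z G)$ \emph{onto} $\SK_1(\Z G)$ (Theorem~\ref{thm:unipotent}). To our knowledge, the image of this map had not been determined before.

Let us indicate how the proofs go. A shift equivalence is a homotopy equivalence between the two-term complexes given by $I-tA$ and $I-tB$. Its torsion is a polynomial path in $\K_1(\Z G)$ starting at the trivial class, and the end point of this path measures the failure of flow equivalence. Our task is thus to join a given matrix representing an element of $\SK_1(\Z G)$ to the identity by a polynomial path. Over a maximal order such a path exists by known results. Modulo a prime power we find one inside a connected unipotent algebraic group. The two paths differ by a loop of determinant one, and we show that such loops can be lifted, so that the paths can be glued.

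Sections~\ref{sec:shifts} and~\ref{sec:torsion} contain preliminaries on shifts of finite type and on the torsion of a shift equivalence. We construct paths locally in Section~\ref{sec:local} and globally in Section~\ref{sec:global}. The dynamical results are proved in Sections~\ref{sec:orbit} and~\ref{sec:inert}.

\section{Shifts of finite type with a free action}
\label{sec:shifts}

We refer to~\cite{LM} for symbolic dynamics and to~\cite{BSu,BS1} for the equivariant theory. Throughout, $G$ is a finite group, $\varepsilon\colon\Z G\to\Z$ is the augmentation, and $\omega=\sum_{g\in G}g$. A column of ones is denoted by~$\one$.

\begin{definition}[Presentations]
For a matrix~$A$ over~$\Z G$, let $\tilde A$ be the integer matrix obtained by replacing each group element with its permutation matrix in the right regular representation. A square matrix~$A$ over~$\Z_+G$ is the adjacency matrix of a graph with edges labelled by~$G$, and $\tilde A$ is the adjacency matrix of the corresponding covering graph. The edge shift of~$\tilde A$, with its free $G$-action, is denoted by~$X_A$. We call~$A$ \emph{$G$-primitive} if $\tilde A$ is primitive and $\tilde A\neq(1)$.
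\end{definition}

Up to equivariant conjugacy, the systems~$X_A$ with $G$-primitive~$A$ are exactly the infinite mixing shifts of finite type with a free $G$-action commuting with the shift.

\begin{definition}[Equivalence relations]
Square matrices $A$ and~$B$ are \emph{shift equivalent} over a semiring if there are matrices $R$, $S$ over it and an integer $\ell\geq1$ with
\begin{equation}\label{eq:SE}
 AR=RB,\qquad SA=BS,\qquad RS=A^\ell,\qquad SR=B^\ell.
\end{equation}
\emph{Strong shift equivalence} is the equivalence relation generated by the case $\ell=1$. Over~$\Z_+G$, it implies equivariant conjugacy. The systems $X_A$ and~$X_B$ are \emph{$G$-flow equivalent} if there is an equivariant homeomorphism of their mapping tori that takes oriented flow lines to oriented flow lines.
\end{definition}

For a ring~$\Lambda$, we write $\GL(\Lambda)$ and $\El(\Lambda)$ for the stable general linear and elementary groups, so that $\K_1(\Lambda)=\GL(\Lambda)/\El(\Lambda)$. Elements of $\El(\Lambda)$ are called \emph{elementary}.

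\begin{definition}[Elementary equivalence]
For square matrices $M$, $M'$ over~$\Lambda$, we write $M\approx M'$ if $E(M\oplus I)F=M'\oplus I$ for some identity blocks and some elementary matrices $E$, $F$.
\end{definition}

\begin{theorem}[{\cite[Theorem~6.4]{BSu}}]\label{thm:BSu}
Let $A$ and $B$ be $G$-primitive. Then $X_A$ and $X_B$ are $G$-flow equivalent if and only if $I-A\approx I-B$ over~$\Z G$.
\end{theorem}

\section{The torsion of a shift equivalence}
\label{sec:torsion}

By the Whitehead lemma, $\K_1(\Lambda)$ acts on $\approx$-classes through $[u]\cdot M=M\oplus u$. If $u$ and~$M$ have the same size, then $uM\approx[u]\cdot M$ and $uMu^{-1}\approx M$. Block row and column operations give
\begin{equation}\label{eq:rules}
 \begin{pmatrix}M&X\\Y&E\end{pmatrix}\approx M-XE^{-1}Y\quad\text{for elementary }E,
 \qquad I-XY\approx I-YX.
\end{equation}

\begin{definition}[Paths and loops]
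A \emph{path} over~$\Lambda$ is a matrix $y\in\GL(\Lambda[t])$ with $y(0)=I$. We say that it \emph{ends at} $y(1)$, and we call it a \emph{loop} if $y(1)=I$. The classes of end points of paths form a subgroup $\Un(\Lambda)\subseteq\K_1(\Lambda)$.
\end{definition}

Thus $\Un(\Lambda)$ is the image of $\NK_1(\Lambda)$ under evaluation at $t=1$. By Higman's linearization trick, every path has the same class in $\K_1(\Lambda[t])$ as some $I-tN$ with $N$ nilpotent (see \cite[Chapter~XII]{Bass}). Hence
\[
 \Un(\Lambda)=\bigl\{[I-N]\bigm| N\text{ a nilpotent matrix over }\Lambda\bigr\}.
\]
This group vanishes for $\Lambda=\Z$ and for semisimple~$\Lambda$, because the kernels of the powers of~$N$ are then direct summands. In particular,
\begin{equation}\label{eq:easy}
 \Un(\Z G)\subseteq\SK_1(\Z G).
\end{equation}

The next proposition follows from the results of~\cite{BS2}. We include a direct proof, using a polynomial identity of the kind employed in~\cite{Boyle}.

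\begin{proposition}\label{pro:torsion}
If $A$ and $B$ are shift equivalent over a ring~$\Lambda$, then $I-A\approx x\cdot(I-B)$ for some $x\in\Un(\Lambda)$.
\end{proposition}

\begin{proof}
Choose $R$, $S$ and~$\ell$ as in~\eqref{eq:SE}. Put $h_A=\sum_{j<\ell}(tA)^j$ and define $h_B$ likewise. The matrices
\[
 W(t)=\begin{pmatrix}I-tA&R\\-t^\ell S&h_B\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}h_A&-R\\t^\ell S&I-tB\end{pmatrix}
\]
are inverse to each other. Since $W(0)$ is elementary, $x=[W(1)]$ belongs to $\Un(\Lambda)$. Now set $t=1$ in the identity
\[
 W(t)\begin{pmatrix}I&-R\\0&I-tB\end{pmatrix}=\begin{pmatrix}I-tA&0\\-t^\ell S&I\end{pmatrix}.\qedhere
\]
\end{proof}

For an order~$\Lambda$ in a semisimple algebra over $\Q$ or~$\Q_p$, let $\SK_1(\Lambda)$ be the kernel of $\K_1(\Lambda)\to\K_1(\Q\otimes\Lambda)$. We will use the following known facts, for which \cite{Oliver} is the general reference.

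\begin{theorem}\label{thm:known}
Let $\Mx$ be a maximal order in~$\Q G$, with completions~$\Mx_p$.
\begin{enumerate}
\item The group $\SK_1(\Z G)$ is finite, and $\SK_1(\Z_pG)$ is a finite $p$-group \textup{(Wall~\cite{Wall})}.
\item The map $\SK_1(\Mx)\to\prod_p\SK_1(\Mx_p)$ is an isomorphism, and $\SK_1(\Mx_p)$ is finite of order prime to~$p$ \textup{(Keating~\cite{Keating})}.
\item The map $\SK_1(\Z_pG)\to\K_1\bigl(W(\overline\F_p)G\bigr)$ is trivial, where $W$ denotes Witt vectors \textup{(see Izychev--Venjakob~\cite[\S2]{IV}, based on \cite[Chapters 8 and~12]{Oliver})}.
\end{enumerate}
\end{theorem}

For an ideal $\mathfrak a\subseteq\Lambda$, let $\El(\Lambda,\mathfrak a)$ be the normal subgroup of $\GL(\Lambda)$ generated by the basic elementary matrices $e_{ij}(a)$ with $a\in\mathfrak a$. The relative group $\K_1(\Lambda,\mathfrak a)=\GL(\Lambda,\mathfrak a)/\El(\Lambda,\mathfrak a)$ fits into an exact sequence
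\begin{equation}\label{eq:relative}
 \K_2(\Lambda/\mathfrak a)\to\K_1(\Lambda,\mathfrak a)\to\K_1(\Lambda)\to\K_1(\Lambda/\mathfrak a).
\end{equation}
Recall also that $\K_2$ vanishes on finite fields, and hence on~$\overline\F_p$ (see~\cite{Milnor}).

\section{The local case}
\label{sec:local}

In this section, we fix a prime~$p$ and an integer $k\geq1$, and we study paths modulo~$p^k$.

\begin{definition}[Special matrices]
Let $\Lambda$ be a $\Z_p$-order. A matrix $y\in\GL\bigl((\Lambda/p^k)[t]\bigr)$ is \emph{special} if $\det\rho(y)=1$ in $(\Oo/p^k)[t]$ whenever $\Oo$ is the ring of integers in a finite extension of~$\Q_p$ and $\rho\colon\Lambda\to\Mat_d(\Oo)$ is a homomorphism of $\Z_p$-algebras.
\end{definition}

The special matrices form a group containing the elementary ones, and homomorphisms of orders preserve them.

\begin{proposition}\label{pro:path}
Let $u\in\GL(\Z_pG)$ represent an element of $\SK_1(\Z_pG)$. Then there is a special path over $(\Z/p^k)G$ that ends at the reduction of~$u$.
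\end{proposition}

\begin{proof}
Let $\kappa=\overline\F_p$, and let $W_k$ denote Witt vectors of length~$k$. Put $\Lambda=W_k(\kappa)G$. Let $\rr$ be the Jacobson radical of~$\Z_pG$, and put $\mathfrak a=\rr\Lambda$. The ideal~$\mathfrak a$ is nilpotent, and $\Lambda/\mathfrak a=(\Z_pG/\rr)\otimes_{\F_p}\kappa$ is a product of matrix algebras over~$\kappa$.

By Theorem~\ref{thm:known}(3), $u$ becomes elementary over~$\Lambda$. The ring $\Z_pG/\rr$ is a product of matrix algebras over finite fields, so $\K_1(\Z_pG/\rr)\to\K_1(\Lambda/\mathfrak a)$ is injective. Hence $u$ is elementary modulo~$\rr$. Elementary matrices lift, and a product of matrices $e_{ij}(a)$ is the end point of the special path given by the product of the $e_{ij}(ta)$. We may therefore assume that $u\equiv I$ modulo~$\rr$. Since $\K_2(\Lambda/\mathfrak a)=0$, the sequence~\eqref{eq:relative} now shows that the image of~$u$ lies in $\El(\Lambda,\mathfrak a)$. For large~$n$, it thus belongs to the subgroup $H\subseteq\GL_n(\Lambda)$ generated by the sets
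\begin{equation}\label{eq:sets}
 \{g\,e_{ij}(a)\,g^{-1}\mid a\in\mathfrak a\},\qquad g\in\GL_n(\Lambda),\quad i\neq j.
\end{equation}

Following Greenberg~\cite{Greenberg}, we view $B\mapsto\GL_n\bigl(W_k(B)G\bigr)$ as an affine group scheme of finite type over~$\F_p$. Its group of $\kappa$-points is $\GL_n(\Lambda)$. In Witt coordinates, $\Lambda$ is an affine space, and $\mathfrak a$ is the preimage of the radical of~$\kappa G$ under the projection onto the zeroth coordinates. So $\mathfrak a$ is irreducible. Each set~\eqref{eq:sets} is the image of~$\mathfrak a$ under a morphism and contains~$I$. Hence $H$ is a closed connected subgroup by \cite[\S2.2]{Springer}. It is stable under the Galois group of~$\kappa$ over~$\F_p$, so it is defined over~$\F_p$. It is unipotent because it lies in $I+\Mat_n(\mathfrak a)$, a group whose exponent is a power of~$p$.

A connected unipotent group over a perfect field is isomorphic, as a variety over that field, to an affine space (see \cite[Chapter~14]{Springer}). Both $I$ and the image of~$u$ are $\F_p$-points of~$H$. Thus there is a morphism $\mathbb A^1\to H$ over~$\F_p$ with $0\mapsto I$ and $1\mapsto u$. Such a morphism is a matrix
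\[
 y'\in\GL_n\bigl(W_k(\F_p[t])G\bigr)
\]
whose specializations at all $t\in\kappa$ lie in~$H$.

Let $\rho\colon\Z_pG\to\Mat_d(\Oo)$ be as in the definition. The element $\det\rho(y')$ of $\Oo\otimes_{\Z_p}W_k(\F_p[t])$ specializes to~$1$ at every $t\in\kappa$, since $H$ is generated by conjugates of elementary matrices. The map $W_k(\F_p[t])\to\prod_{t\in\kappa}W_k(\kappa)$ is injective, and $\Oo$ is free of finite rank over~$\Z_p$. Hence $\det\rho(y')=1$.

Finally, the ghost component
\[
 (a_0,\dots,a_{k-1})\mapsto\sum_{i<k}p^i\,\hat a_i^{\,p^{k-1-i}},
\]
formed with arbitrary lifts~$\hat a_i$, is a well-defined ring homomorphism $W_k(\F_p[t])\to(\Z/p^k)[t]$. It is the identity on $W_k(\F_p)=\Z/p^k$ and commutes with evaluation at $0$ and at~$1$. The image of~$y'$ under this homomorphism is the required path.
\end{proof}

We turn to loops, and we abbreviate $T=t(t-1)$. The following argument is a relative, polynomial version of the usual filtration argument for the norm-one group of a $p$-adic division algebra (compare~\cite{Riehm}).

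\begin{proposition}\label{pro:loop}
Let $\Mx_p$ be a maximal order in a semisimple $\Q_p$-algebra. Then every special loop over $\Mx_p/p^k$ belongs to $\El\bigl((\Mx_p/p^k)[t],(T)\bigr)$.
\end{proposition}

\begin{proof}
We use the structure theory in \cite[\S\S14, 17]{Reiner}. The order~$\Mx_p$ is a product of matrix rings over maximal orders in division algebras. The claim is compatible with products and matrix rings, so we may assume that $\Mx_p=\Delta$ is the maximal order in a division algebra of index~$m$ over its centre~$K$. There are an unramified extension $L/K$ of degree~$m$, a generator~$\sigma$ of its Galois group and an element $\pi\in\Delta$ such that
\[
 \Delta=\bigoplus_{i<m}\Oo_L\pi^i,\qquad \pi a=\sigma(a)\pi\quad(a\in\Oo_L),
\]
and $\varpi=\pi^m$ is a uniformizer of~$K$. Let $F=\Delta/\pi\Delta$ be the residue field of~$L$. Write $p^k\Delta=\pi^s\Delta$, so that $m$ divides~$s$, and put $\Gamma=(\Delta/\pi^s)[t]$.

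Let $w$ be a special loop. We are free to multiply~$w$ by elements of $\El(\Gamma,(T))$, as these are special loops too. Since $F[t]/(T)=F\times F$, the sequence~\eqref{eq:relative} gives $\K_1(F[t],(T))=0$. Relative elementary matrices lift, so we may assume that $w\equiv I$ modulo~$\pi$. As $T$ is central and monic, we have $\pi^i\Gamma\cap T\Gamma=\pi^iT\Gamma$ for all~$i$. Thus $w-I$ has entries in the nilpotent ideal $\pi T\Gamma$. Row operations and the relative Whitehead lemma reduce~$w$ to a special $1\times1$-matrix $c\in1+\pi T\Gamma$.

Suppose that $c\in1+\pi^iT\Gamma$ with $1\leq i<s$. Then $c\equiv1+Ta\pi^i$ modulo~$\pi^{i+1}$ for a unique $a\in F[t]$. It suffices to find $c'\in1+\pi^iT\Gamma$ with the same leading coefficient~$a$ and with trivial class in $\K_1(\Gamma,(T))$. Indeed, $c(c')^{-1}$ is then special and lies in $1+\pi^{i+1}T\Gamma$, and we conclude by induction.

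Assume first that $m\nmid i$. Then $\sigma^i$ acts non-trivially on~$F$, so there is $\zeta\in\Oo_L^\times$ such that $\lambda=\zeta\sigma^i(\zeta)^{-1}-1$ is a unit. Choose $b\in\Oo_L[t]$ lifting $\lambda^{-1}a$. The commutator
\[
 c'=\zeta\,(1+Tb\pi^i)\,\zeta^{-1}\,(1+Tb\pi^i)^{-1}
\]
has leading coefficient~$a$. It lies in $[\GL(\Gamma),\GL(\Gamma,(T))]=\El(\Gamma,(T))$.

Now assume that $i=mj$. Let $\rho\colon\Delta\to\Mat_m(\Oo_L)$ be the action by left multiplication on the right $\Oo_L$-module~$\Delta$. The trace of $\rho\bigl(\sum_{l<m}x_l\pi^l\bigr)$ is $\Tr(x_0)=\sum_{l<m}\sigma^l(x_0)$. Hence
\[
 1=\det\rho(c)\equiv1+\varpi^j\,T\,\Tr(a)\pmod{\varpi^{j+1}}.
\]
This congruence is meaningful because $m(j+1)\leq s$. It shows that $\Tr(a)=0$ in $F[t]$. By the additive form of Hilbert's Theorem~90, applied to each coefficient, there is $b\in\Oo_L[t]$ such that $\sigma(b)-b$ lifts~$a$. Put $z=Tb\pi^{i-1}$. Then
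\[
 c'=(1+\pi z)(1+z\pi)^{-1}
\]
has leading coefficient~$a$. Its class is trivial by an identity of Vaserstein~\cite{Vaserstein}: the matrix
\[
 e_{12}(\pi)\,e_{21}(z)\,e_{12}(-\pi)=\begin{pmatrix}1+\pi z&-\pi z\pi\\z&1-z\pi\end{pmatrix}
\]
lies in $\El(\Gamma,(T))$, and clearing its off-diagonal entries, which belong to $T\Gamma$, leaves $(1+\pi z)\oplus(1+z\pi)^{-1}$.
\end{proof}

\section{The global case}
\label{sec:global}

We now glue the local paths to a path over a maximal order.

\begin{theorem}\label{thm:unipotent}
For every finite group~$G$, we have $\Un(\Z G)=\SK_1(\Z G)$. That is, the elements of $\SK_1(\Z G)$ are exactly the classes $[I-N]$ with $N$ a nilpotent matrix over~$\Z G$.
\end{theorem}

\begin{proof}
One inclusion is~\eqref{eq:easy}. For the other, let $u\in\GL(\Z G)$ represent an element of $\SK_1(\Z G)$. Put $q=\lvert G\rvert$ and choose a maximal order $\Mx\supseteq\Z G$ in~$\Q G$. Then $q\Mx\subseteq\Z G$ by \cite[Theorem~41.1]{Reiner}.

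The map $\SK_1(\Z G)\to\SK_1(\Mx_p)$ factors through a $p$-group, and its target has order prime to~$p$. So it is trivial for every~$p$, and $u$ is elementary over~$\Mx$, by Theorem~\ref{thm:known}(1) and~(2). Hence there is a path $z\in\El(\Mx[t])$ ending at~$u$.

Apply Proposition~\ref{pro:path} to each prime power~$p^k$ exactly dividing~$q$. By the Chinese remainder theorem, we get a path~$\bar y$ over $(\Z/q)G$ that ends at the reduction of~$u$ and is special at each of these primes. We regard $z$ and~$\bar y$ as paths over
\[
 \Mx/q\Mx=\prod_{p^k\|q}\Mx_p/p^k.
\]
Then $z^{-1}\bar y$ is a loop, and each of its components is special. By Proposition~\ref{pro:loop}, it belongs to $\El\bigl((\Mx/q\Mx)[t],(T)\bigr)$. It therefore lifts to a loop $w\in\El(\Mx[t],(T))$.

The product $y=zw$ is a path over~$\Mx$ ending at~$u$. Modulo $q\Mx[t]$, the matrices $y$ and~$y^{-1}$ agree with the images of $\bar y$ and~$\bar y^{-1}$. Since $q\Mx\subseteq\Z G$, both $y$ and~$y^{-1}$ have entries in $\Z G[t]$. Thus $y$ is a path over~$\Z G$, and $[u]\in\Un(\Z G)$.
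\end{proof}

\section{Flow equivalence within a shift equivalence class}
\label{sec:orbit}

To apply Theorem~\ref{thm:unipotent}, we have to absorb a nilpotent matrix into a non-negative one. We do this with polynomial matrices, following a method of Boyle and Schmieding~\cite{BS1}.

\begin{proposition}\label{pro:absorb}
Let $A$ be $G$-primitive and let $N$ be a nilpotent matrix over~$\Z G$. Then there is a $G$-primitive matrix~$B$ that is shift equivalent to~$A$ over~$\Z_+G$ and satisfies $I-B\approx[I-N]\cdot(I-A)$.
\end{proposition}

\begin{proof}
Replacing $N$ with $\left(\begin{smallmatrix}N&-N\\0&0\end{smallmatrix}\right)$, we may assume that $N\one=0$. Let $m$ be the size of~$N$, and let $c$ be an integer exceeding the absolute values of all coefficients of its entries.

We first arrange for a vertex with many first-return paths of one length. Choose~$l$ such that all coefficients of all entries of~$A^l$ are at least~$mc$. The labelled graph of~$A$ has a closed path of some length $l'>l$ that is not a proper power. Its lexicographically least rotation~$\beta$ is unbordered, that is, no non-empty proper prefix of~$\beta$ is a suffix. So if $\gamma$ is a closed path of length~$l$ at the base point of~$\beta$, then $\beta$ occurs only twice in $\beta\gamma\beta$. We pass to the higher block presentation whose vertices are the paths of length~$l'$, labelling a path of length $l'+1$ like its first edge. This replaces~$A$ with a $G$-primitive matrix that is strong shift equivalent to it over~$\Z_+G$. With $r=l+l'$, every element of~$G$ is now the label of at least $mc$ first-return paths of length~$r$ at the vertex~$\beta$.

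Write $A=\left(\begin{smallmatrix}a&b\\b'&D\end{smallmatrix}\right)$, where the first index is~$\beta$. Add $tb\sum_{j=0}^{r-2}(tD)^j$ times the lower rows of $I-tA$ to its first row. This gives $I-tA\approx I-M$ over $\Z G[t]$, where
\[
 M=\begin{pmatrix}f&t^rbD^{r-1}\\tb'&tD\end{pmatrix},\qquad f=ta+\sum_{j=0}^{r-2}t^{j+2}\,bD^jb'.
\]
By the previous paragraph, $f\geq mc\,\omega t^r$ coefficientwise. Choose a row~$\varphi$ of length~$m$ over $t\Z_+G[t]$ whose entries add up to~$f$ and are each at least $c\,\omega t^r$. Let $e=(1,0,\dots,0)$ have the same length, and put
\[
 X=\begin{pmatrix}\one&0\\0&I\end{pmatrix},\qquad
 Y=\begin{pmatrix}\varphi&t^rbD^{r-1}\\tb'e&tD\end{pmatrix},\qquad
 P=XY+t^r(N\oplus0).
\]
Then $YX=M$, and $P$ has entries in $t\Z_+G[t]$. Since $(N\oplus0)X=0$, we have $I-P=\bigl(I-t^r(N\oplus0)\bigr)(I-XY)$.

We form a labelled graph on the index set of~$P$ by drawing, for each monomial $gt^j$ in each entry, a path of length~$j$ with labels $g,1,\dots,1$ through new vertices. Let $B$ be its adjacency matrix. By~\eqref{eq:rules},
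\begin{equation}\label{eq:poly}
 I-tB\approx I-P\approx(I-tA)\oplus(I-t^rN)\qquad\text{over }\Z G[t].
\end{equation}

Any two of the first $m$ vertices, equal or not, are joined by paths with every label in~$G$. A cycle avoiding these vertices is a cycle in the graph of~$D$. In the graph of~$A$, such a cycle leads to~$\beta$, and it can be reached from~$\beta$ by arbitrarily long paths not returning to~$\beta$. Hence all cycles in the graph of~$B$ lie in one irreducible component. We delete the vertices outside this component, which preserves~\eqref{eq:poly} by~\eqref{eq:rules}. Now $\tilde B$ is irreducible, because the labelled graph is irreducible and has closed paths with all labels at one vertex. Moreover, \eqref{eq:poly} gives $\det(I-t\tilde B)=\det(I-t\tilde A)$. So $B$ is $G$-primitive by the Perron--Frobenius theorem.

Setting $t=1$ in~\eqref{eq:poly} yields $I-B\approx[I-N]\cdot(I-A)$. As $I-t^rN$ is invertible, \eqref{eq:poly} also shows that $I-tA$ and $I-tB$ have isomorphic cokernels over $\Z G[t]$. This is equivalent to shift equivalence over~$\Z G$ (see~\cite{BS2}), say by matrices $R$ and~$S$. Since $\tilde A$ and~$\tilde B$ are primitive, the Perron--Frobenius argument of \cite[Theorem~7.3.6]{LM} shows that, for large~$j$, the matrices $\tilde A^j\tilde R$ and $\tilde S\tilde A^j$ are both positive or both negative. Thus one of the pairs $\pm(A^jR,SA^j)$ is a shift equivalence over~$\Z_+G$.
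\end{proof}

\begin{theorem}\label{thm:orbit}
Let $A$ and $C$ be $G$-primitive. The following are equivalent:
\begin{itemize}
\item $X_C$ is $G$-flow equivalent to~$X_B$ for some $G$-primitive matrix~$B$ that is shift equivalent to~$A$ over~$\Z_+G$;
\item $I-C\approx x\cdot(I-A)$ for some $x\in\SK_1(\Z G)$.
\end{itemize}
Moreover, every $x\in\SK_1(\Z G)$ occurs for some~$C$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:BSu}, $G$-flow equivalence of $X_C$ and~$X_B$ means that $I-C\approx I-B$. The first condition therefore implies the second by Proposition~\ref{pro:torsion} and~\eqref{eq:easy}. For the converse and the last claim, write $x=[I-N]$ using Theorem~\ref{thm:unipotent}, and apply Proposition~\ref{pro:absorb}.
\end{proof}

\section{Inert actions}
\label{sec:inert}

It remains to exhibit matrices whose orbit under $\SK_1(\Z G)$ is free. Let $\bar\Lambda=\Z G/\Z\omega$, and denote reduction to~$\bar\Lambda$ by a bar. The ring $\Z G$ is the pullback of the two surjections $\Z\to\Z/\lvert G\rvert$ and $\bar\Lambda\to\Z/\lvert G\rvert$.

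\begin{definition}[Inertness]
A square matrix~$A$ over~$\Z_+G$, or the action on~$X_A$, is \emph{inert} if $\bar A$ is nilpotent.
\end{definition}

This says that $gA^\ell=A^\ell$ for some~$\ell$ and all $g\in G$, which means that $G$ acts trivially on the dimension group of~$X_A$.

\begin{proposition}\label{pro:inert}
Let $A$ and $B$ be inert and $G$-primitive. Assume that $X_A$ and $X_B$ are flow equivalent after forgetting the actions. Then there is a unique $x\in\SK_1(\Z G)$ with $I-B\approx x\cdot(I-A)$.
\end{proposition}

\begin{proof}
Write $A^\ell=\omega Q$ with an integer matrix~$Q$. The matrices $I\otimes\one$ and $Q\otimes\one^\tr$ form a shift equivalence between $\tilde A$ and~$\varepsilon(A)$. Since $\Un(\Z)=0$, Proposition~\ref{pro:torsion} gives $I-\tilde A\approx I-\varepsilon(A)$ over~$\Z$, and likewise for~$B$. By Theorem~\ref{thm:BSu} for the trivial group, $I-\tilde A\approx I-\tilde B$. So there are stabilizations $M$ of $I-A$ and $M'$ of $I-B$, and elementary integer matrices $E$, $F$, with $\varepsilon(M')=E\,\varepsilon(M)F$.

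The matrices $\bar M$ and~$\bar M'$ are unipotent. The invertible matrices $E$ over~$\Z$ and $\bar M'F^{-1}\bar M^{-1}$ over~$\bar\Lambda$ agree over $\Z/\lvert G\rvert$. Together they define $u\in\GL(\Z G)$ with $uMF=M'$. The class of~$u$ is trivial over both factors of $\Q G=\Q\times(\Q\otimes\bar\Lambda)$. Hence $x=[u]$ has the desired properties.

For uniqueness, observe that the image of~$x$ in $\K_1(\bar\Lambda)$ is determined by the classes of $I-\bar A$ and $I-\bar B$, and that its image in $\K_1(\Z)$ is trivial. The pullback has a Mayer--Vietoris sequence
\[
 \K_2(\Z)\oplus\K_2(\bar\Lambda)\to\K_2(\Z/\lvert G\rvert)\to\K_1(\Z G)\to\K_1(\Z)\oplus\K_1(\bar\Lambda),
\]
and $\K_2(\Z)\to\K_2(\Z/\lvert G\rvert)$ is surjective (see \cite[\S\S6, 10]{Milnor}). So the last map is injective.
\end{proof}

\begin{theorem}\label{thm:full}
For every finite group~$G$, there is a full shift on which the free inert $G$-actions fall into exactly $\lvert\SK_1(\Z G)\rvert$ classes under $G$-flow equivalence. These classes have representatives that are pairwise shift equivalent over~$\Z_+G$ and become equivariantly conjugate on passing to any sufficiently high power of the shift.
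\end{theorem}

\begin{proof}
By Theorem~\ref{thm:unipotent}, we can write each of the finitely many $x\in\SK_1(\Z G)$ as $[I-N_x]$, with nilpotent matrices~$N_x$ of a common size~$d$. For any square matrix~$Z$, put
\[
 Z^\flat=\begin{pmatrix}I\\-I\\0\end{pmatrix}Z\begin{pmatrix}I&0&-I\end{pmatrix}.
\]
Then $(ZZ')^\flat=Z^\flat(Z')^\flat$, and all row and column sums of~$Z^\flat$ vanish. Let $n=3d\lvert G\rvert$, let $a$ be a large integer, and define $3d\times3d$-matrices
\[
 A=a^2n\,\omega\,\one\one^\tr,\qquad A_x=A+N_x^\flat.
\]
These are inert and $G$-primitive. As $AN_x^\flat=N_x^\flat A=0$, we have $A_x^j=A^j$ for all large~$j$. This gives the conjugacy of high powers, and $R=S=A^j$ is a shift equivalence between $A_x$ and~$A$. Moreover,
\[
 I-A_x=(I-N_x^\flat)(I-A)\approx x\cdot(I-A).
\]

We claim that the underlying shift of each $X_{A_x}$ is conjugate to the full shift on $a^2n^2$ symbols. Starting from $Z_0=\tilde N_x$, let $\Pi_i$ be an idempotent integer matrix with the same kernel as~$Z_i$, and put $Z_{i+1}=\Pi_iZ_i$. Then $Z_i\Pi_i=Z_i$. The matrix $Z_{i+1}$ is again nilpotent and has kernel $\ker Z_i^2$, so $Z_i=0$ after finitely many steps. Let $J$ be the $n\times n$-matrix of ones. For large~$a$, all the factors in
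\[
 (aJ+Z_i^\flat)(aJ+\Pi_i^\flat)=a^2nJ+Z_i^\flat,\qquad
 (aJ+\Pi_i^\flat)(aJ+Z_i^\flat)=a^2nJ+Z_{i+1}^\flat
\]
are positive. Hence $\tilde A_x=a^2nJ+Z_0^\flat$ is strong shift equivalent over~$\Z_+$ to $a^2nJ$, and so to the $1\times1$-matrix $(a^2n^2)$. This proves the claim.

By Proposition~\ref{pro:inert} and Theorem~\ref{thm:BSu}, every free inert action on this full shift is $G$-flow equivalent to $X_{A_x}$ for exactly one~$x$.
\end{proof}

\begin{corollary}\label{cor:iff}
For a finite group~$G$, the following are equivalent:
\begin{itemize}
\item whenever $G$-primitive matrices $A$ and $B$ are shift equivalent over~$\Z_+G$, the systems $X_A$ and $X_B$ are $G$-flow equivalent;
\item any two free inert $G$-actions on the same full shift are $G$-flow equivalent;
\item $\SK_1(\Z G)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
The last condition implies the first by Theorem~\ref{thm:orbit}, and the second by Proposition~\ref{pro:inert}, in both cases together with Theorem~\ref{thm:BSu}. If it fails, then Theorem~\ref{thm:full} contradicts the other two.
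\end{proof}

For Abelian~$G$, the group $\SK_1(\Z G)$ vanishes exactly when $G$ is an elementary Abelian $2$-group or each Sylow subgroup of~$G$ has the form $C_{p^n}$ or $C_p\times C_{p^n}$ (see \cite[Chapter~14]{Oliver}). The conditions of Corollary~\ref{cor:iff} thus hold for all cyclic groups, and they fail for $C_4\times C_4$ and for $C_3\times C_3\times C_3$.

\end{document}
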